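# Online Feasibility of Sporadic Tasks on Parallel Machines Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether a system of sporadic real-time tasks can be scheduled online. The input consists of $m$ identical processors and a set of tasks, each with an execution time, a relative deadline, and a minimum separation between releases that is at least the deadline. Jobs may be preempted and migrated at integer times. The question is whether some online scheduler meets all deadlines for every legal sequence of releases.

Bonifaci and Marchetti-Spaccamela [Algorithmica, 2012] gave an exponential-time algorithm and asked whether the problem is hard for a class above coNP. We show that it is EXPTIME-complete. Hardness holds even if all numbers are given in unary, a clairvoyant scheduler is guaranteed to succeed, and all tasks but one have laxity at most one. Hence, the problem has no pseudopolynomial algorithm, without any complexity assumption. Moreover, unless PSPACE = EXPTIME, some systems can be scheduled online, but only by schedulers of superpolynomial size.

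## 1 Introduction

Real-time scheduling is concerned with recurring computations that must never miss a deadline. In its standard model, a *sporadic task* $(C,D,T)$ releases jobs at unpredictable times that are at least $T$ apart. Each job needs $C$ units of processing within $D$ time units of its release. A task system is *feasible* if every legal sequence of jobs has a schedule that meets all deadlines. It is *online feasible* if such schedules can be produced without knowing future releases.

The two notions coincide in the classical special cases, but not in general.

- On one processor, Earliest Deadline First is optimal [6]. For $D\le T$, feasibility is coNP-complete [8], even in the strong sense [10].
- If $D=T$ for all tasks, then there are optimal online algorithms for any number of processors, and a utilization test decides feasibility [19].
- If $D\le T$ and there are several processors, then some feasible systems are not online feasible. This was shown by Fisher, Goossens, and Baruah [11].

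**Problem Setting and Motivation.** We study online feasibility in the last setting. This is the question a designer has to answer, since a deployed scheduler does not see the future.

Finding exact multiprocessor tests was among the open problems of Baruah and Pruhs [1]. Bonifaci and Marchetti-Spaccamela [2] gave the first one for online feasibility. It solves a game on the states of the system in time $2^{O(s)}$, where $s$ is the input size. They noted that only coNP-hardness was known, and asked for a better algorithm or for hardness above coNP. We are not aware of a stronger published lower bound.

**Our Contribution.** We answer this question in the model of [2].

- Online feasibility is EXPTIME-complete, even with unary input.
- It stays EXPTIME-hard for feasible systems in which all tasks but one satisfy $D-C\le 1$.

The exceptional task is necessary: without it, a least-laxity rule is optimal (Lemma 2). We also derive two consequences.

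- There is an $\varepsilon>0$ such that every exact test needs more than $2^{s^\varepsilon}$ time on infinitely many inputs.
- Unless PSPACE = EXPTIME, online feasible systems do not always have schedulers of polynomial size.

Our starting point is the reduction of Heeger and Molter [15] from Hitting Set to $P\mid r_j,p_j=p\mid\sum U_j$. There, a machine runs equal-length jobs back to back, and the offset of their starting times names an element. A tight count forces every set to be hit, and from one round to the next an offset can drift in only one direction. The releases of a sporadic task obey the same kind of one-sided constraint. We use it to carry a hitting set through exponentially many rounds. The new difficulties are that sporadic tasks have no release dates with which to lay out the rounds, and that the scheduler must be made a player.

**Related Work.** Geeraerts, Goossens, and Nguyen [14] gave a faster game-based test for online feasibility. Testing a *given* scheduler is in PSPACE for memoryless schedulers [2], and PSPACE-complete when the scheduler is part of the input [13]. PSPACE-hardness is also known for the feasibility of the more expressive DAG tasks [3] and for pinwheel scheduling [12]. Ekberg and Baruah [9] placed many partitioned scheduling problems in the polynomial hierarchy.

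We use several further ideas from the literature. Overload is certified by a union of intervals, as in Horn's flow model [16] and in the work of Chen, Megow, and Schewior [5]. Encoding a computation by a repeated formula goes back to Orlin [18], and coprime periods appear in hardness proofs since Leung and Merrill [17]. As in [11], our adversary watches one decision of the scheduler and then chooses the future that punishes it.

## 2 Preliminaries

**Scheduling.** Time is divided into *slots* $0,1,2,\dots$, and $[x,x')$ denotes the set of integers from $x$ to $x'-1$. A *task* is a triple $(C,D,T)$ of positive integers with $C\le D\le T$. Its *laxity* is $D-C$.

A *job sequence* assigns to every task a set of release times at pairwise distance at least $T$. A job released at time $r$ must be processed in $C$ slots of its *window* $[r,r+D)$. In each slot, at most $m$ jobs are processed. An *online scheduler* is deterministic and decides slot $t$ from the releases at times up to and including $t$.

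> **Online Feasibility**
> **Input:** A list of tasks and a number $m$ of processors.
> **Question:** Is there an online scheduler that meets all deadlines for every job sequence?

In [2], a job may also require fewer than $C$ slots. This makes no difference, because a scheduler can pad such a job. We use two results of [2]: Online Feasibility can be solved in time $2^{O(s)}$, and every infeasible system has a finite job sequence that cannot be scheduled.

For a job $j$ with window $\mathrm{win}(j)$ and laxity $\ell_j$, and a finite set $S$ of slots, let
$$w_j(S)=\max\{0,\,|\mathrm{win}(j)\cap S|-\ell_j\}.$$
Any schedule that meets the deadline of $j$ processes it in at least $w_j(S)$ slots of $S$. The next lemma is the max-flow min-cut theorem for Horn's network.

**Lemma 1** ([16], see also [5]). *A finite set of jobs can be scheduled on $m$ processors if and only if $\sum_j w_j(S)\le m|S|$ for every finite set $S$ of slots.*

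The *greedy rule* is a version of Least Laxity First [7]. In each slot it processes as many pending jobs as possible. It prefers jobs with no remaining laxity, and otherwise jobs with later deadlines.

**Lemma 2.** *If a finite set of jobs with laxities at most one can be scheduled, then the greedy rule meets all deadlines.*

*Proof.* Take a schedule that meets all deadlines and agrees with the rule before slot $t$. In slot $t$, both process all jobs with no remaining laxity. Suppose that the rule processes a job $j$ and the schedule does not. Then the schedule processes $j$ in all later slots of its window.

If the schedule has an idle processor at $t$, move one unit of $j$ to $t$. Otherwise, it processes a job $j'$ that the rule did not choose. This job has remaining laxity one, and its deadline is no later than that of $j$. So there is a slot $t'>t$ in both windows in which $j$ is processed and $j'$ is not. Exchange the two jobs in slots $t$ and $t'$.

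Repeating these steps makes the schedule agree with the rule at $t$. The claim follows by induction. ∎

**Covering Numbers.** Let $S\subset\mathbb Z$ be finite. A *block* of $S$ is a maximal interval contained in $S$. Windows are *$T$-separated* if their starting points have pairwise distance at least $T$.

- For $D\le T$, let $\gamma_{D,T}(S)$ be the largest number of slots of $S$ covered by $T$-separated windows of length $D$.
- Let $\alpha_T(S)$ be the smallest number of windows of length $T$ that cover $S$.

Covering greedily from the left shows that $\alpha_T=\gamma_{1,T}$ and that a smallest cover can be chosen disjoint. These functions are invariant under translation and reflection. Deleting a slot from $S$ lowers them by at most one.

If two sets have at least $D+T$ empty slots between them, then windows meeting the first are $T$-separated from windows meeting the second. Hence, $\gamma_{D,T}$ is additive on such sets.

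A *form* $\Phi$ is a formal sum of *positive terms* $\gamma_{D,T}$ and *negative terms* $-\alpha_T$. An integer coefficient means that a term is repeated, and $\|\Phi\|$ is the total number of terms. The *system of $\Phi$* contains

- a task $(D,D,T)$ for every positive term $\gamma_{D,T}$, and
- one processor and, if $T\ge2$, a task $(T-1,T,T)$ for every negative term $-\alpha_T$.

For a job sequence $\sigma$, we obtain $\Phi^\sigma(S)$ from $\Phi(S)$ by replacing each positive term with the number of slots of $S$ that the windows of its task cover. Thus $\Phi^\sigma\le\Phi$, and deleting a slot changes either function by at most $\|\Phi\|$.

**Observation 3.** *In the system of $\Phi$, we have $\sum_j w_j(S)-m|S|\le\Phi^\sigma(S)$. Equality holds if, for every negative term $-\alpha_T$ with $T\ge2$, the windows of its task cover $S$ and exactly $\alpha_T(S)$ of them meet $S$.*

Indeed, the jobs of a task $(T-1,T,T)$ contribute $|S|$, minus the number of their windows that meet $S$, minus the number of uncovered slots of $S$. This is at most $|S|-\alpha_T(S)$. For $T=1$ we have $|S|-\alpha_1(S)=0$.

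## 3 Hardness of Online Feasibility

This section contains our main result.

**Theorem 4.** *Online Feasibility is EXPTIME-complete. It is EXPTIME-hard even if all numbers are given in unary, the system is feasible, and all tasks but one have laxity at most one.*

We reduce from a succinct game in the style of Stockmeyer and Chandra [20]. In position $p$, one player names a bit $c$. The other player must then move to some $p'$ with $(p,c,p')\in R$, and wants to keep moving forever.

> **Survival**
> **Input:** A Boolean circuit that decides a relation $R\subseteq\{0,1\}^d\times\{0,1\}\times\{0,1\}^d$.
> **Question:** Is there a *closed set*, that is, a nonempty $Q\subseteq\{0,1\}^d$ such that for all $p\in Q$ and $c\in\{0,1\}$ some $p'\in Q$ satisfies $(p,c,p')\in R$?

**Lemma 5.** *Survival is EXPTIME-hard. For every no-instance there is a map $\chi\colon\{0,1\}^d\to\{0,1\}$ such that every sequence with $(p_i,\chi(p_i),p_{i+1})\in R$ for all $i$ has at most $2^d$ terms.*

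*Proof.* Every language in EXPTIME is accepted by an alternating machine with polynomial space [4]. We may assume that each nonhalting configuration has two successors, numbered $0$ and $1$. Encode configurations with $b$ bits, and treat other strings as rejecting configurations.

A position is a configuration together with a counter in $[0,2^b)$. From a nonhalting configuration whose counter is not maximal, a move increments the counter and goes to a successor. This must be successor $c$ if the configuration is universal, and may be either one otherwise. From an accepting halting configuration, the move goes to the initial configuration with counter $0$. There are no other moves.

If the machine accepts, it has an accepting tree of depth less than $2^b$. The configurations of this tree, with their depths, form a closed set. Conversely, a closed set contains the initial position, since the counter cannot grow forever. By downward induction on the counter, the machine accepts from every configuration in the set.

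For a no-instance, start with the set of all positions. While it is nonempty, it contains some $p$ with a bit $\chi(p)$ for which no move leads into the set. Remove $p$. Every move under $\chi$ then leads to a position that was removed earlier. ∎

The idea of the reduction is as follows. The adversary, who chooses the releases, tries to overload a set $S$ of slots. Heavily repeated terms make this hopeless unless $S$ consists of copies of a fixed pattern, called *frames*. Each half of a frame encodes a hitting set, which describes a step of the game.

As in [15], a task certifies that a set is hit by releasing a job at the offset of a chosen element. The separation between releases restricts the next offset from one side only. Heeger and Molter remove the resulting drift by repeating the instance. We cannot do that, since the position has to change in every round. Instead, we use one task for a literal and one for its negation, and the two one-sided constraints together transfer a bit exactly.

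In each frame, the scheduler must decide whether to process one special job in a certain slot. This decision is the bit $c$, and the adversary loses one unit of load if it ignores it. Finally, the adversary can gain one unit only from an exponentially long stretch of frames.

Let $I$ be an instance of Survival. We construct a task system $I'$.

**The Hitting Set Instance.** Take variables $y$, $z$, $v=(v_1,\dots,v_d)$, and $v'=(v'_1,\dots,v'_d)$. Using auxiliary variables for the gates of a circuit, compute a CNF formula such that values of $y,z,v,v'$ extend to a satisfying assignment if and only if
$$\bigl(y=1\text{ and }(v,z,v')\in R\bigr)\quad\text{or}\quad\bigl(y=0,\ z=0,\text{ and }v=v'\bigr).$$
Let $\kappa$ be its number of variables. The universe $U$ consists of all literals and two *sentinels*, so $n:=|U|=2\kappa+2\ge4d+6$.

The sets $A_1,\dots,A_q$ are the clauses and the sets $\{\xi,\bar\xi\}$ for all variables $\xi$. Every hitting set has size at least $\kappa$. Those of size $\kappa$ are exactly the satisfying assignments, viewed as sets of true literals.

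We call $y,v_1,\dots,v_d$ *inner* variables, and list their literals as $\iota_1,\dots,\iota_\mu$ with $\mu=2d+2$. We call $v'_1,\dots,v'_d$ *outer* variables, and list their literals as $o_1,\dots,o_\nu$ with $\nu=2d$. The sentinels are $\iota_{\mu+1}$ and $o_{\nu+1}$. Each $e\in U$ gets an *index* $\pi(e)$ and a *level* $h(e)$:

| element $e$ | index $\pi(e)$ | level $h(e)$ |
|---|---|---|
| $z$ | $-4n$ | $0$ |
| $\bar z$ | $-4n+1$ | $0$ |
| $\iota_i$ | $-(2n+i)$ | $\nu+1+i$ |
| $o_i$ | $i$ | $i$ |
| all others | distinct values in $\{\nu+2,\dots,n\}$ | $0$ |

All indices are distinct, and all levels are at most $n$.

**Halves and Frames.** Set $G=4n$, $V=4qG$, $u=nV$, and
$$a=20u,\quad W=40u,\quad g=120u,\quad F=2W+g=200u,\quad P=194u,\quad \Pi=2P.$$
The *site* of $e$ begins at $\beta(e)=37u+V\pi(e)$. Relative to $\beta(e)$, it has three parts.

- The *switch* is $\{0,1\}$.
- The *head* consists of $[2,2h(e)+2)$ and the pairs $\{2h(e)+3i,\,2h(e)+3i+1\}$ for $1\le i\le n-h(e)$. It has $2n$ slots, and none lies beyond $3n+1$.
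- For $1\le j\le q$, the *$j$th tail* is $\{jG,jG+1\}$ if $e\in A_j$, and $\{jG+2,jG+3\}$ otherwise.

All sites lie in $[33u,39u)$, and the site of $z$ comes first.

For $H\subseteq U$, let $B(H)\subseteq[0,W)$ consist of the *anchor* $[0,30u)$, the pair $\{W-2,W-1\}$, all heads and tails, and the switches of the elements of $H$. All blocks of $B(H)$ have even length.

For $Y^-,Y^+\subseteq[0,W)$, let
$$\langle Y^-,Y^+\rangle=\{W-1-x: x\in Y^-\}\cup\{W+g+x:x\in Y^+\}\subseteq[0,F).$$
We call $W-1-x$ the slot with *coordinate* $x$ in the *left half*, and $W+g+x$ the slot with coordinate $x$ in the *right half*. So coordinates grow away from the centre.

A *valid frame* is a translate of $\langle B(H^-),B(H^+)\rangle$, where $H^-$ and $H^+$ are satisfying assignments that disagree on every inner variable. Its first slot is its *start*.

**The Tasks.** We name the following functions $\gamma_{D,T}$.

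| name | $D$ | $T$ | range |
|---|---|---|---|
| $\mathrm{clock}$ | $F$ | $\Pi$ | |
| $\mathrm{split}$ | $W$ | $W+g$ | |
| $\mathrm{centre}$ | $60u+g$ | $\Pi$ | |
| $\mathrm{pre}_x$ | $x$ | $2W$ | $a\le x\le W$ |
| $\mathrm{suf}_x$ | $a$ | $x$ | $a\le x\le W$ |
| $\mathrm{set}_j$ | $jG+1$ | $31u$ | $1\le j\le q$ |
| $\mathrm{link}_e$ | $2h(e)+2$ | $P-V(2\lvert\pi(e)\rvert+1)-G$ | $e$ an inner or outer literal |

The functions $\mathrm{pre}_x$, $\mathrm{suf}_x$, and $\mathrm{set}_j$ satisfy $D+T\le g$, so they are additive over the two halves. For $X\subseteq[0,F)$, define
$$\begin{aligned}
f_1&=\mathrm{clock}+\mathrm{split}-2|X|,\\
f_2&=\mathrm{centre}-60u,\\
f_3&=\sum_{x\in B(\emptyset),\,x\ge a}(\mathrm{pre}_{x+1}+\mathrm{suf}_x-|X|-2a-2)+\sum_{x\in[a,W)\setminus B(U)}(\mathrm{pre}_x+\mathrm{suf}_{x+1}-|X|-2a),\\
f_4&=\sum_j\bigl(\mathrm{set}_j-2(jG+2n+2j+2)\bigr)+\sum_e\bigl(\mathrm{link}_e-2(2h(e)+2)\bigr),\\
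f_5&=2|B(\emptyset)|+4\kappa-|X|.
\end{aligned}$$
Bounding $|X|$ and every named function by $F$ gives a polynomially bounded integer $\Lambda$ with $|f_i|\le\Lambda-1$ for all $i$. Write
$$f(X)=\sum_{i=1}^5\Lambda^{5-i}f_i(X)=\Gamma(X)-\lambda|X|-K,$$
where $\Gamma$ is a sum of positive terms, and $\lambda$ and $K$ are positive integers.

Let $\mathcal P$ be the set of the first $d$ odd primes, and let $N^*$ be their product. Then $N^*$ is odd and larger than $2^d$. For $k\in\mathcal P$, let $T_k=(k-1)\Pi+F$. We define the forms
$$\begin{aligned}
\Phi_1&=\Gamma-\lambda\alpha_1-K\alpha_F,\\
\Theta&=2\gamma_{1,2\Pi}-2\alpha_F+\sum_{k\in\mathcal P}4k\,(\gamma_{1,F}-k\,\alpha_{T_k}),\\
\Phi_2&=\Theta+M\Phi_1,\qquad\text{where } M=2F(\|\Theta\|+1),\\
\Phi&=\Phi_2+(\|\Phi_2\|+1)(\gamma_{1,1}-2\alpha_2).
\end{aligned}$$
The tasks of one of the $M$ copies of $\Phi_1$ form a *team*.

Finally, let $x^*=\beta(\bar z)+2$ and $L=|B(U)\cap[0,x^*)|-2$. The system $I'$ is the system of $\Phi$ together with the *choice task* $(x^*-L,x^*,x^*)$, which has laxity $L$. The only switches in $[0,x^*)$ are those of $z$ and $\bar z$.

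The primes in $\mathcal P$ have size $O(d\log d)$, and $N^*$ is not a parameter of $I'$. This gives the following.

**Observation 6.** *The system $I'$ can be written in unary in polynomial time. All its tasks except the choice task have laxity at most one.*

Before turning to correctness, we determine what the named functions measure.

**Lemma 7.** *Let $[0,a)\subseteq Y\subseteq[0,W)$ and $a\le x\le W$. Then*
$$\mathrm{pre}_x(Y)=|Y\cap[0,x)|\qquad\text{and}\qquad\mathrm{suf}_x(Y)=|Y|+a-|Y\cap[0,x)|.$$
*The first value is attained by a window at $0$. The second is attained by a window at $0$ and, if $x<W$, a window at $x$.*

*Proof.* At most one window of $\mathrm{pre}_x$ meets $Y$. Suppose it starts at $r$. If $r\le0$, it covers a subset of $Y\cap[0,x)$. If $0<r\le a$, then compared with $[0,x)$ it loses $r$ slots of $Y$ and gains at most $r$. If $r>a$, it covers at most $W-a=a$ slots of $Y$.

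Consecutive windows of $\mathrm{suf}_x$ have at least $x-a$ slots between them, so the windows cover at most $a$ slots of $[0,x)$. The stated windows cover all of $Y\setminus[a,x)$. ∎

**Lemma 8.** *We have $\mathrm{set}_j(B(H))\le jG+2n+2j+2$, with equality if and only if $H$ hits $A_j$. In that case, the bound is attained by windows at $0$ and $\beta(e)+1$, for any $e\in H\cap A_j$. In every family that attains the bound, exactly one window meets $[30u,W)$, and it starts at $\beta(e)$ or $\beta(e)+1$ for some $e\in H\cap A_j$.*

*Proof.* Consecutive windows have at least $30u$ slots between them. So at most one meets the anchor, and it covers at most $jG+1$ slots. Likewise, at most one meets $[30u,W)$.

No window meets two of the anchor, the sites, and the final pair. Consider a window that meets the site of $e$ and starts at $\beta(e)+r$. If $r>3n+1$, it meets at most $j+1$ tails and nothing else. Otherwise, it meets no tail after the $j$th. Using $[\cdot]$ for the indicator of a statement, it then covers at most

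- $2n+2j$ slots if $r<0$ or $r\ge2$,
- $2[e\in H]+2n+2(j-1)+[e\in A_j]$ slots if $r=0$, and
- $[e\in H]+2n+2(j-1)+2[e\in A_j]$ slots if $r=1$.

The last two counts are exact. Hence, the window covers at most $2n+2j+1$ slots, with equality exactly when $e\in H\cap A_j$ and $r\in\{0,1\}$. Since $\beta(e)\ge33u$, such a window can be combined with the window at $0$. ∎

The next lemma is where the one-sided constraint on offsets enters. For an inner or outer literal $e$, let $e^+$ be the next element of its list. The *canonical window* of $\mathrm{link}_e$ in $B(H)$ has lowest coordinate $\beta(e)$ if $e\in H$, and $\beta(e^+)+2$ otherwise. In both cases it is contained in $B(H)$.

**Lemma 9.** *Let $\mathrm{link}_e=\gamma_{D,T}$. Let $X_1,X_2,\dots$ be translates of sets $\langle B(H_i^-),B(H_i^+)\rangle$ whose starts are consecutively $\Pi$ apart.*

1. *We have $\mathrm{link}_e(X_i)\le2D$. Equality holds if and only if $e$ is outer or $e\in H_i^-\cup H_i^+$.*
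2. *If $e$ is outer and one $T$-separated family covers $2D$ slots in each of $X_i$ and $X_{i+1}$, then $e\in H_i^+\cup H_{i+1}^-$.*
3. *The canonical windows of all halves are $T$-separated if $e$ is inner and $e\in H_i^-\cup H_i^+$ for all $i$. The same holds if $e$ is outer and $e\in H_i^+\cup H_{i+1}^-$ for all $i$.*

*Proof.* Let $w=2|\pi(e)|+1$. Since $2\mu+2\le n$, we have $w\le5n-1$, and hence $T>P-5u$. So at most one window meets each half. Covering $2D$ slots of $X_i$ therefore requires, in each half, a window that is contained in $X_i$.

As $D=2h(e)+2\ge4$, such a window lies in the anchor or in the first block of a site. This site either has level larger than $h(e)$, or is the site of $e$ with its switch present.

Let $x$ and $x'$ be the lowest coordinates of two such windows in consecutive halves. Their starting times differ by $g+x+x'+D$ within one $X_i$, and by $\Pi-(g+x+x'+D)$ from $X_i$ to $X_{i+1}$. If one window lies in an anchor, the first quantity is at most $g+30u+39u=P-5u<T$. So no anchor is used.

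For windows in sites with indices $\pi$ and $\pi'$, we have
$$g+x+x'+D=P+V(\pi+\pi')+\theta\qquad\text{with }0\le\theta\le G.$$
Since $T=P-Vw-G$ and $V>2G$, the two windows are $T$-separated if and only if
$$\pi+\pi'\ge-w\quad\text{(within }X_i\text{)},\qquad\qquad\pi+\pi'\le w\quad\text{(from }X_i\text{ to }X_{i+1}\text{)}.\tag{1}$$

Suppose that $e$ is inner. All usable sites have index at most $\pi(e)<0$, so the second condition always holds. The first holds exactly when one window is in the site of $e$ and the other is in the site of $e$ or $e^+$.

Suppose that $e$ is outer. If a window lies in the site of some $\iota_j$, then $\pi+\pi'\le\nu-2n<-w$, because $\nu\le n/2$. This violates the first condition. All other usable sites have index at least $\pi(e)>0$, and for them the first condition always holds. The second then holds exactly when one window is in the site of $e$ and the other is in the site of $e$ or $e^+$.

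All three statements follow. ∎

**Lemma 10.** *Let $X\subseteq[0,F)$, and suppose that every block of $X$ that contains neither $0$ nor $F-1$ has even length. Then $f(X)\le0$, with equality if and only if $X$ is a valid frame.*

*Proof.* We show that $f_i\le0$ whenever $f_1=\dots=f_{i-1}=0$, and we describe when equality holds. By the choice of $\Lambda$, the first nonzero $f_i$ then makes $f$ negative.

Clearly $f_1\le0$. If $f_1=0$, then the windows of $\mathrm{split}$ cover $X$, and at most two of them meet $[0,F)$. So $X$ consists of at most two parts. Each lies in an interval of length $W$, and there are at least $g$ empty slots between them.

At most one window of $\mathrm{centre}$ meets $X$. If it meets only one part, it covers at most $W<60u$ slots. If it meets both, it covers at most $60u$ slots. So $f_2\le0$.

If also $f_2=0$, then the gap has exactly $g$ slots, and the two blocks next to it have total length at least $60u$. Each of them has length at least $60u-W=a$. Hence, $X$ is a translate of some $\langle Y^-,Y^+\rangle$ with $[0,a)\subseteq Y^\pm\subseteq[0,W)$.

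Let $n_x\in\{0,1,2\}$ count how many of $Y^-$ and $Y^+$ contain $x$. By Lemma 7, the summands of $f_3$ equal $n_x-2$ in the first sum and $-n_x$ in the second. So $f_3\le0$, with equality if and only if $B(\emptyset)\subseteq Y^\pm\subseteq B(U)$.

In that case, $X$ spans all of $[0,F)$. A switch of which only one slot is present would create an odd block containing neither $0$ nor $F-1$. Therefore $X=\langle B(H^-),B(H^+)\rangle$ for some $H^\pm\subseteq U$.

By Lemmas 8 and 9, we now have $f_4\le0$. Equality holds if and only if $H^-$ and $H^+$ are hitting sets whose union contains all inner literals. Then $f_5=2(2\kappa-|H^-|-|H^+|)\le0$, with equality if and only if both are satisfying assignments. Their union contains all inner literals exactly when they disagree on every inner variable.

Conversely, the same calculations show that every $f_i$ vanishes on a valid frame. ∎

We now prove correctness, beginning with the direction in which the adversary wins.

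**Lemma 11.** *If $I$ has a closed set, then $I'$ is not online feasible.*

*Proof.* Let $Q$ be closed, and suppose that some online scheduler meets all deadlines. We build $N^*$ frames with starts $\Pi,2\Pi,\dots,N^*\Pi$, while maintaining a position $p\in Q$. Each frame is built as follows.

1. The left half gets a satisfying assignment with $y=z=0$ in which $v$ and $v'$ both equal the bitwise complement of $p$.
2. A job of the choice task is released at coordinate $0$ of the right half. Let $c=1$ if the scheduler processes it at coordinate $\beta(z)$, and $c=0$ otherwise.
3. Choose $p'\in Q$ with $(p,c,p')\in R$. The right half gets a satisfying assignment with $y=1$, $z=c$, $v=p$, and $v'=p'$. The next frame uses the position $p'$.

All frames are valid, and each right half disagrees with the next left half on all outer variables. Let $S$ be the union of the frames. The other tasks release jobs as follows, which defines a job sequence $\sigma$.

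- The tasks of $\mathrm{clock}$, $\gamma_{1,F}$, and $-\alpha_F$ release at the start of every frame.
- The tasks of $\gamma_{1,2\Pi}$ release at the start of every second frame, and those of $-\alpha_{T_k}$ at the start of every $k$th frame, beginning with the first.
- The windows of $\mathrm{split}$ are the halves. Each window of $\mathrm{centre}$ consists of the two anchors of a frame and the gap between them.
- The tasks of $\mathrm{pre}_x$ and $\mathrm{suf}_x$ use the windows of Lemma 7 in each half.
- The tasks of $\gamma_{1,1}$ release in every slot. The windows of the tasks of $-\alpha_2$ partition each frame's copy of $\langle B(U),B(U)\rangle$ into pairs.
- In each half, the tasks of $\mathrm{set}_j$ use the windows with lowest coordinates $0$ and $\beta(e)+1$, for a true literal $e\in A_j$. The tasks of $\mathrm{link}_e$ use the canonical windows.

These releases respect all separations. For the link tasks, this is Lemma 9(3).

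Only the windows in sites depend on the assignments. In a right half, they start at coordinate $\beta(z)+1$ or later, when $c$ is already known. So $\sigma$ is well defined.

Every positive term of a team attains its optimum on every frame. By Lemma 10, each team contributes $0$ to $\Phi^\sigma(S)$. All blocks of $S$ are even, so the terms $\gamma_{1,1}-2\alpha_2$ also contribute $0$. Moreover, $\alpha_F(S)=N^*$ and $\alpha_{T_k}(S)=N^*/k$. As $N^*$ is odd, we get
$$\Phi^\sigma(S)=(N^*+1)-2N^*=1-N^*.$$
The equality condition of Observation 3 holds. Hence, the jobs outside the choice task receive at least $m|S|+1-N^*$ units of processing in $S$.

Now consider a job of the choice task. Its window contains $L+2$ slots of $B(U)$, so it is processed in at least two of them. If $c=1$, it is processed at coordinate $\beta(z)$, which belongs to $S$. If $c=0$, the only slots of $B(U)$ in its window that are missing from $S$ are $\beta(z)$ and $\beta(z)+1$, and the job does not use the first.

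In both cases, the job is processed in a slot of $S$. The total work in $S$ is therefore at least $m|S|+1$, a contradiction. ∎

For the other direction, fix an arbitrary job sequence $\sigma$. A team is *perfect* on a valid frame $X$ if, for each of its positive terms $\gamma$, the corresponding task covers $\gamma(X)$ slots of $X$. A valid frame is *good* if more than half of the teams are perfect on it. We first show that only good frames matter.

**Lemma 12.** *Let $\psi$ be a function on finite sets of slots that changes by at most one when a slot is deleted. For every finite $S$, there is a union $S'$ of good frames with distinct starts such that*
$$\Phi^\sigma(S)+\psi(S)\le\Theta(S')+\psi(S').$$

*Proof.* The number of odd blocks of $S$ is $2\alpha_2(S)-|S|$. Delete the last slot of each odd block, and call the result $S_0$. Each deletion changes $\Phi_2^\sigma+\psi$ by at most $\|\Phi_2\|+1$, and each odd block costs at least this much in $\Phi^\sigma$. Hence,
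$$\Phi^\sigma(S)+\psi(S)\le\Phi_2^\sigma(S_0)+\psi(S_0).$$

Cover $S_0$ by $\alpha_F(S_0)$ disjoint windows of length $F$, and call their intersections with $S_0$ *pieces*. Up to translation, each piece satisfies the hypothesis of Lemma 10.

The contribution of a team to $\Phi_2^\sigma(S_0)$ is a sum over the pieces. The summand for a piece $X$ is the total coverage of $X$ by the tasks of the team's positive terms, minus $\lambda|X|+K$. This integer is at most $f(X)\le0$. It is zero only if $X$ is a valid frame on which the team is perfect.

Consequently, each piece that is not a good frame contributes at most $-M/2=-F(\|\Theta\|+1)$ over all teams. Deleting such a piece changes $\Theta+\psi$ by at most $F(\|\Theta\|+1)$. Let $S'$ be the union of the remaining pieces. ∎

Next, we show that a scheduler can read good frames from the releases. In every team, fix one clock task and, for each variable $\xi$, one task of the set $\{\xi,\bar\xi\}$.

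- A start $t$ is *announced* if more than half of the fixed clock tasks release a job at time $t$. It determines a left and a right half in $[t,t+F)$.
- A literal $e$ is *announced* in such a half if more than half of the fixed tasks of its variable have a window containing the slot with coordinate $\beta(e)+1$.

Each announcement is known by the time the slot in question is scheduled.

**Lemma 13.** *The following statements hold.*

1. *Distinct announced starts are at least $\Pi$ apart, and the start of every good frame is announced.*
2. *In each half of a good frame, the announced literals are exactly the true ones.*
3. *If two good frames start exactly $\Pi$ apart, then the right half of the first and the left half of the second disagree on every outer variable.*

*Proof.* Any two majorities share a team, so announced starts are at least $\Pi$ apart.

The clock task of a perfect team covers the whole frame. Its windows have at least $\Pi-F>g$ slots between them, and the frame has no gap that long. So a single window covers the frame, and it begins at the start of the frame. This proves (1).

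Statement (2) follows by applying Lemma 8 to the perfect teams. For (3), take a team that is perfect on both frames, and apply Lemma 9(2) to both literals of the variable. ∎

Let $S'$ be a union of good frames with distinct starts. A *stretch* is a maximal sequence of its frames whose consecutive starts are exactly $\Pi$ apart.

**Lemma 14.** *Suppose that $S'$ has $N$ frames, and that exactly $r^*$ of its stretches have a length divisible by $N^*$. Then $\Theta(S')\le r^*-N$.*

*Proof.* Let $r$ be the number of stretches. By Lemma 13(1), we have $\alpha_F(S')=N$. A stretch of $\ell$ frames is covered by $\lceil\ell/2\rceil$ windows of length $2\Pi$. Therefore
$$2\gamma_{1,2\Pi}(S')-2\alpha_F(S')\le r-N.$$
It remains to show that, for each $k\in\mathcal P$, at most $4k(k\alpha_{T_k}(S')-N)$ stretches have a length not divisible by $k$. Summing over $k$ then bounds the remaining terms of $\Theta(S')$ by $-(r-r^*)$.

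In each frame, mark the slots at offsets $0$, $W-1$, $W+g$, and $F-1$. All four belong to the frame. A window of length $T_k\le k\Pi$ contains at most $k$ marks of each kind. Call it *full* if it contains $4k$ marks.

Suppose that the first mark in a full window is not the start of a frame. Then the last mark belongs to the frame $k$ places later and is of the preceding kind. Their distance is at least $k\Pi-(g+1)\ge T_k$, which is impossible. So the first mark is a start, and the window consists of exactly $k$ consecutive frames of one stretch and the gaps between them.

Take a smallest disjoint cover of $S'$ by windows of length $T_k$. It contains $4N$ marks, so at most $4k\alpha_{T_k}(S')-4N$ of its windows are not full. Every stretch whose length is not divisible by $k$ has a frame whose start lies in a window that is not full. Each window contains at most $k$ starts. This gives the claimed bound. ∎

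**Lemma 15.** *If $I$ has no closed set, then $I'$ is online feasible.*

*Proof.* Let $\chi$ be the map from Lemma 5. We first describe when the choice task is processed.

For each announced start, the scheduler *blocks* all slots of the corresponding copy of $\langle B(U),B(U)\rangle$, except for two *open* slots in each half. The open slots are chosen among the four slots of the switches of $z$ and $\bar z$.

In the left half, the first of these four slots in time has coordinate $\beta(\bar z)+1$. If $\bar z$ is announced, the scheduler opens the switch of $z$. Otherwise, it opens the switch of $\bar z$.

After the left half, the scheduler computes a bit $c$. If the announced literals form an assignment with $y=0$, then $c=\chi(p)$, where $p$ is the complement of its value of $v$. Otherwise $c=1$. In the right half, the scheduler opens

- the slot with coordinate $\beta(z)$ if and only if $c=1$,
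- the slot with coordinate $\beta(z)+1$ if and only if $z$ is not announced, and
- as many slots of the switch of $\bar z$ as are needed to have two open slots.

Each of these decisions uses only releases that have already occurred.

Every job of the choice task is processed in the first $x^*-L$ unblocked slots of its window. This is possible for the following reason. The window meets at most one half. The blocked coordinates of that half include the anchor, and exactly $L$ of them lie in $[0,x^*)$. By Lemma 7, the window contains at most $L$ blocked slots.

Let $E$ be the set of slots used by the choice task. Regard each of them as a job with a window of length one, and schedule these jobs and all others by the greedy rule. The resulting scheduler is online.

If it misses a deadline, then by Lemma 2 the jobs released before that deadline cannot be scheduled. By Lemma 1 and Observation 3, some $S$ then satisfies $\Phi^\sigma(S)+|E\cap S|>0$. By Lemma 12, it suffices to prove
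$$\Theta(S')+|E\cap S'|\le0\tag{2}$$
for every union $S'$ of good frames with distinct starts.

Call a good frame *obedient* if its right half has $z=c$. Inside a good frame, $E$ contains only open slots. By Lemma 13(2), no open slot of the left half belongs to the frame. In the right half there are two cases.

- If $z=1$, the only open slot that can belong to the frame is $\beta(z)$, which is open exactly if $c=1$.
- If $z=0$, the open slots that belong to the frame lie in the switch of $\bar z$. There is one such slot if $c=0$, and none if $c=1$.

Hence, $|E\cap S'|$ is at most the number of obedient frames of $S'$.

If the left half of a good frame has $y=1$, then $c=1$, while its right half has $y=0$ and thus $z=0$. So every obedient frame has $y=0$ on the left and $y=1$ on the right. The values $v=p$ and $v'=p'$ of its right half therefore satisfy $(p,\chi(p),p')\in R$.

Suppose that the next frame of the stretch is also obedient. By Lemma 13(3), its left half has $v=v'=\overline{p'}$, so its right half has $v=p'$. By Lemma 5, a stretch of obedient frames thus has at most $2^d<N^*$ frames.

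It follows that each of the $r^*$ stretches in Lemma 14 contains a frame that is not obedient. So $|E\cap S'|\le N-r^*$, and Lemma 14 gives (2). ∎

Finally, a clairvoyant scheduler succeeds regardless of the answer to $I$.

**Lemma 16.** *The system $I'$ is feasible.*

*Proof.* Fix a finite job sequence $\sigma$. Let $\psi(S)$ be the sum of $w_j(S)$ over the jobs of the choice task. Their windows are disjoint, so Lemma 12 applies.

Let $S'$ be a union of good frames with distinct starts. Each half contains exactly one of the switches of $z$ and $\bar z$, and so has exactly $L$ slots with coordinates in $[0,x^*)$. By Lemma 7, no window of the choice task contains more than $L$ slots of $S'$. Thus $\psi(S')=0$.

Lemma 14 gives $\Theta(S')\le0$. The claim follows from Lemma 12, Observation 3, and Lemma 1. ∎

*Proof of Theorem 4.* Membership in EXPTIME is shown in [2]. By Lemmas 11 and 15, the system $I'$ is online feasible if and only if $I$ is a no-instance. Survival is EXPTIME-hard by Lemma 5, and EXPTIME is closed under complement. Observation 6 and Lemma 16 give the running time of the reduction and the stated restrictions. ∎

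## 4 Consequences for Tests and Schedulers

We first note that the lower bound on exact tests is unconditional.

**Corollary 17.** *There is an $\varepsilon>0$ such that Online Feasibility cannot be solved in time $O(2^{s^\varepsilon})$, even for unary inputs of size $s$.*

*Proof.* By the time hierarchy theorem, some language in EXPTIME cannot be decided in time $O(2^\ell)$ on inputs of length $\ell$. Theorem 4 maps these inputs, in polynomial time, to unary instances of size at most $\ell^b$ for a constant $b$ and all large $\ell$. Take $\varepsilon=1/(2b)$. ∎

The algorithm of [2] also constructs a scheduler, as a table of exponential size. One might hope to compress this table after an expensive precomputation. A *circuit scheduler* is a Boolean circuit that maps its memory bits and the current releases to new memory bits and the jobs to be processed. Its memory is initially zero.

**Corollary 18.** *Unless PSPACE = EXPTIME, there is no polynomial $\rho$ such that every online feasible system of size $s$ has a circuit scheduler of size at most $\rho(s)$ that meets all deadlines.*

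*Proof.* Suppose that $\rho$ exists, and enumerate all circuits of size at most $\rho(s)$. For a fixed circuit, a state consists of its memory and, for every task, the remaining work and the time since the last release, capped at $T$. A state has polynomially many bits.

By Savitch's theorem, we can test in polynomial space whether an illegal decision or a missed deadline is reachable. Thus Online Feasibility is in PSPACE, and Theorem 4 gives PSPACE = EXPTIME. ∎

## 5 Conclusion and Future Work

We showed that online feasibility of constrained-deadline sporadic tasks on identical processors is EXPTIME-complete. This answers the question of Bonifaci and Marchetti-Spaccamela [2] for this problem and shows that their algorithm is in the best possible complexity class. A single task with laxity larger than one separates systems that a greedy rule schedules optimally from systems for which the question is provably intractable.

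Our proof has two limitations, and each suggests a question.

- The number of processors grows with the input. Is the problem EXPTIME-hard for some fixed number of processors?
- As in [2], preemptions occur at integer times. The proof relies on this, because a scheduler that can split a slot can hedge between the two values of $c$. What is the complexity of online feasibility when preemptions may occur at arbitrary times?
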